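\documentclass[pra,onecolumn,amsmath,amssymb,a4paper]{revtex4}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Thresholds of tensor-stable positivity and entanglement annihilation\\ for spin polarization-scaling maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maps that rescale the three components of the polarization of a spin-$j$ particle. For every $j$ and every $n\geqslant 2$, we find the noise level at which the $n$-th tensor power of such a map becomes positive, up to a numerical factor independent of $j$, $n$, and the anisotropy. This threshold grows as $n^2$ for $j\geqslant 1$ and as $n$ for $j=\frac12$, until it reaches the order of the threshold of complete positivity or copositivity. For all $j\geqslant1$, the threshold of 2-local entanglement annihilation is found within a factor of $21$. Exact criteria of positivity and entanglement breaking are obtained along the way.
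\end{abstract}

\maketitle

\section{Introduction}

The polarization of a spin-$j$ particle in a state $\varrho$ has components $\tr[\varrho J_i]$, where $J_1,J_2,J_3$ are the angular momentum operators on the $(2j+1)$-dimensional space $\mathcal H$. Filippov and Magadov~\cite{source} introduced the unital trace-preserving map that multiplies these components by real numbers $\lambda_i$ and erases all higher multipole moments. We write it as
\begin{equation}\label{map}
\Phi[X]=\frac{1}{2j+1}\Big(\tr[X]\,I+\sum_{i=1}^3\mu_i\,\tr[XS_i]\,S_i\Big),\qquad S_i=\frac{J_i}{j},\qquad \mu_i=\frac{3j}{j+1}\lambda_i .
\end{equation}
They asked when $\Phi$ is positive, completely positive, entanglement breaking, 2-tensor-stable positive, and 2-locally entanglement annihilating.

For $j=\frac12$ all five answers are known. In particular, $\Phi\otimes\Phi$ is positive exactly when $\Phi^2$ is completely positive~\cite{fm}, and it annihilates entanglement exactly when $\Phi^2$ is entanglement breaking~\cite{frz}. Reference~\cite{fm} also characterizes positivity of $\Phi^{\otimes3}$ and gives separate necessary and sufficient conditions for higher powers.

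For $j\geqslant1$, Ref.~\cite{source} gives an exact criterion only for complete positivity. It places the positive maps between the ball $\sum_i\mu_i^2\leqslant1$ and the cube $|\lambda_i|\leqslant1$, and it provides necessary conditions for the other three properties. The conditions for $\Phi\otimes\Phi$ are the above conditions on $\Phi^2$. We will see that every positive map satisfies both of them once $j\geqslant\frac32$. Related work on higher spins concerns rotationally invariant states and channels~\cite{breuer,landau}.

For general maps, M\"uller-Hermes, Reeb, and Wolf~\cite{mrw} showed that positivity of a fixed tensor power does not force complete positivity or copositivity. They asked whether positivity of all powers does. A negative answer would imply bound entanglement with a negative partial transpose. Such entanglement has recently been found~\cite{faisal}, but the question itself is still listed as open~\cite{das}.

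Our aim is to give matching necessary and sufficient conditions for the tensor powers of~\eqref{map}. Order the moduli $|\mu_i|$ as $a\geqslant ab\geqslant ac$, where $a>0$ and $1\geqslant b\geqslant c\geqslant0$, and put
\begin{equation}\label{delta}
\delta=j\Big(\frac1a-1\Big).
\end{equation}
The numbers $b,c$ describe the anisotropy, and $\delta$ measures the admixture of white noise. The map turns out to be positive if and only if $\delta\geqslant0$. At fixed $j,b,c$, the power $\Phi^{\otimes n}$ is positive for $\delta$ above a threshold $\delta_n$, and $\Phi\otimes\Phi$ annihilates entanglement for $\delta$ above a threshold $\delta_{\rm EA}$. The main result is that, for all $j\geqslant1$, $n\geqslant2$, $b$, and $c$,
\begin{gather}
\frac{\theta_n}{500}\leqslant\delta_n\leqslant3\theta_n,\qquad \theta_n=\min\{1,n(b+c)\}^2\,\frac{(b-c)^2}{2-b-c},\label{main}\\
\frac{(b^2+c^2)^2}{41}\leqslant\delta_{\rm EA}\leqslant\frac{(b^2+c^2)^2}{2}.\label{main-ea}
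\end{gather}
Fractions of the form $0/0$, which occur only at $b=c=1$, are read as $0$. We also obtain the analogue of~\eqref{main} for qubits.

Section~\ref{sec-pos} settles positivity and brings the map to a standard form. Section~\ref{sec-cp} contains the operator inequalities behind complete positivity. Section~\ref{sec-eb} gives the criterion of entanglement breaking. The bounds~\eqref{main} and~\eqref{main-ea} are proved in Sec.~\ref{sec-tensor}, and Sec.~\ref{sec-concl} summarizes what remains open.

\section{Positivity}\label{sec-pos}

A map is positive if it preserves the cone of positive-semidefinite operators. For a unit vector ${\bf n}$, the extreme eigenvalues of ${\bf n}\cdot{\bf S}$ are $\pm1$. Hence
\begin{equation}\label{lorentz}
x_0I+{\bf x}\cdot{\bf S}\geqslant0\iff x_0\geqslant|{\bf x}|,
\end{equation}
and the vectors ${\bf r}=\tr[\varrho\,{\bf S}]$ fill the unit ball as $\varrho$ runs over all states. The least eigenvalue of $(2j+1)\Phi[\varrho]$ is $1-(\sum_i\mu_i^2r_i^2)^{1/2}$, and its minimum over the ball is $1-a$.

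\begin{proposition}\label{p-pos}
The map $\Phi$ is positive if and only if $|\lambda_i|\leqslant\frac{j+1}{3j}$ for $i=1,2,3$, that is, if and only if $\delta\geqslant0$.
\end{proposition}

From now on $\delta\geqslant0$. Put $N=2j$ and use the basis $\ket k$, $k=0,\ldots,N$, in which
\begin{equation}
S_3\ket k=z_k\ket k,\qquad S_1+iS_2=2\Sigma,\qquad \Sigma=\sum_{k=0}^{N-1}s_k\ket k\bra{k+1},\qquad z_k=1-\frac{2k}N,\quad s_k=\frac{\sqrt{(k+1)(N-k)}}N .
\end{equation}
Transposition $\top$ in this basis reverses $S_2$ and fixes $S_1,S_3$. Partial transposition is denoted by $\Gamma$.

A common rotation of the input and output permutes the $\mu_i$. Rotating the output by $\pi$ about an axis changes two signs, and transposing the output changes one. These operations preserve all the properties studied below, except that transposition exchanges complete positivity and complete copositivity. We may therefore take $(\mu_1,\mu_2,\mu_3)=-a(b,c,1)$. In this standard form, $(2j+1)\tr\big[Y\Phi[X]\big]=a\,\tr[C(X\otimes Y)]$, where
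\begin{gather}
C=R-uA-vB,\qquad u=\frac{b+c}2,\qquad v=\frac{b-c}2,\qquad R=R_0+\frac\delta j\,I,\qquad R_0=I-S_3\otimes S_3,\label{C}\\
A=S_1\otimes S_1+S_2\otimes S_2=2(\Sigma\otimes\Sigma^\dag+\Sigma^\dag\otimes\Sigma),\qquad
B=A^\Gamma=2(\Sigma\otimes\Sigma+\Sigma^\dag\otimes\Sigma^\dag).
\end{gather}
Note that $0\leqslant v\leqslant u$ and $u+v\leqslant1$. The matrices $R,A,B$ have nonnegative entries, and $R$ is diagonal.

An operator on a bipartite space is block-positive if its mean value in every product vector is nonnegative. Thus $\Phi^{\otimes n}$ is positive if and only if $C^{\otimes n}$ is block-positive, where one party holds the $n$ first factors and the other holds the $n$ second factors.

\begin{example}
For $j=\frac12$ we recover the cube $|\lambda_i|\leqslant1$. For $j=1$ the positive maps form the cube $|\lambda_i|\leqslant\frac23$.
\end{example}

\section{Complete positivity}\label{sec-cp}

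A map is completely positive if and only if its Choi matrix is positive-semidefinite~\cite{choi}. It is completely copositive if $\top\circ\Phi$ is completely positive. As in Ref.~\cite{mrw}, maps of either kind are called trivial; all their tensor powers are positive. The Choi matrix of~\eqref{map} is proportional to $I+\sum_i\mu_iS_i\otimes S_i^\top$~\cite{source}. In the standard form, complete copositivity therefore means $C\geqslant0$, and complete positivity means $C^\Gamma=R-vA-uB\geqslant0$.

\begin{proposition}\label{p-ineq}
For every $j$ we have $\pm A\leqslant R_0$. If $j\geqslant1$ and $0\leqslant g\leqslant1$, then $\pm gB\leqslant R_0+(2g^2/j)I$.
\end{proposition}

\begin{proof}
The largest eigenvalue of $\sum_iJ_i\otimes J_i$ is $j^2$, which gives $A\leqslant R_0$. Rotating one spin by $\pi$ about the third axis reverses $A$ and $B$ and fixes $R_0$. It remains to treat $+gB$.

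Put $(p_0,q_0)=(2g^2,\frac12)$, $(p_{N-1},q_{N-1})=(\frac12,2g^2)$, and $p_k=q_k=g$ for $0<k<N-1$. Since $p_kq_k=g^2$, any vector with components $\psi_{kl}$ satisfies
\[
2g|\psi_{kl}\psi_{k+1,l+1}|\leqslant\sqrt{p_kp_l}\,|\psi_{kl}|^2+\sqrt{q_kq_l}\,|\psi_{k+1,l+1}|^2 .
\]
Multiply by $2s_ks_l$, sum over $k,l$, and apply $2xy\leqslant x^2+y^2$ to the coefficients. This gives
\[
\bra\psi gB\ket\psi\leqslant\sum_{k,l}(h_k+h_l)|\psi_{kl}|^2,\qquad h_k=p_ks_k^2+q_{k-1}s_{k-1}^2,
\]
where $s_{-1}=s_N=0$. As $1-z_kz_l\geqslant\frac12(1-z_k^2)+\frac12(1-z_l^2)$, it suffices to check that
\[
e_k:=2k(N-k)+2g^2N-N^2h_k\geqslant0 .
\]
We have $e_0=e_N=0$. If $N=2$, then $e_1=4g^2$. If $N\geqslant3$, then
\[
e_1=e_{N-1}=2(N-1)(1-g)+N(2g^2-\tfrac12)\geqslant N(2g^2-g+\tfrac12)>0,
\]
and for the remaining $k$,
\[
e_k=2k(N-k)(1-g)+N(2g^2-g)\geqslant N(2g^2-2g+1)>0.\qedhere
\]
\end{proof}

For $u<1$, write $C=u(R_0-A)+[(1-u)R_0+(\delta/j)I-vB]$ and apply Proposition~\ref{p-ineq} with $g=v/(1-u)\leqslant1$. It follows that $C\geqslant0$ if $\delta\geqslant2v^2/(1-u)$. If $u=1$, then $v=0$ and $C\geqslant0$ as well. Exchanging $u$ and $v$ treats $C^\Gamma$.

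\begin{proposition}\label{p-cp}
Let $j\geqslant1$. If $\delta\geqslant\frac{(b-c)^2}{2-b-c}$, then $C\geqslant0$ and $\Phi$ is trivial. If $\delta\geqslant\frac{(b+c)^2}{2-b+c}$, then $C^\Gamma\geqslant0$.
\end{proposition}

The vertices of the cube of positive maps have $b=c=1$ and are trivial. Every positive map~\eqref{map} is thus a mixture of a completely positive and a completely copositive map.

\begin{example}\label{ex-qubit-cp}
For $j=\frac12$, the operator $B$ has norm $2$ and is supported on the span of $\ket{00}$ and $\ket{11}$. On that span $R=2\delta I$ and $A=0$. Hence $\pm\delta B\leqslant R$, and $C\geqslant0$ if and only if $\delta\geqslant v$.
\end{example}

\section{Entanglement breaking}\label{sec-eb}

An operator is separable if it is a sum of tensor products of positive-semidefinite operators. Equivalently, $\tr[WX]\geqslant0$ for all block-positive $W$~\cite{hhh}. A map is entanglement breaking if and only if its Choi matrix is separable~\cite{hsr}. We need the converse of the partial transposition condition of Ref.~\cite{source}.

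The proof combines two known ideas. Positive maps contract a weighted Hilbert--Schmidt norm~\cite{beigi,mhr}, and sums of squares of such norms are controlled by the operator $\sum_iX_i\otimes\overline{X_i}$~\cite{pisier}.

\begin{proposition}\label{p-eb}
The following are equivalent: (i) $\Phi$ is entanglement breaking; (ii) $\Phi$ is completely positive and completely copositive; (iii) $\sum_i|\mu_i|\,S_i\otimes S_i^\top\leqslant I$. In the standard form, (iii) reads $C^\Gamma\geqslant0$.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Property (ii) is invariant under sign changes of the $\mu_i$, and positivity of the Choi matrix with parameters $-|\mu_i|$ is (iii).

Assume (iii), and let $W$ be block-positive with unit trace. By continuity we may suppose that its reduced operators $\varrho_1,\varrho_2$ are invertible. On Hermitian operators define the inner products $\langle X,Y\rangle_\varrho=\tr[\varrho^{1/2}X\varrho^{1/2}Y]$ and the positive unital maps
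\[
\Psi[X]=\varrho_2^{-1/2}\,\tr_1[W(X\otimes I)]\,\varrho_2^{-1/2},\qquad
\Psi'[Y]=\varrho_1^{-1/2}\,\tr_2[W(I\otimes Y)]\,\varrho_1^{-1/2}.
\]
Then $\tr[W(X\otimes Y)]=\langle\Psi[X],Y\rangle_{\varrho_2}=\langle X,\Psi'[Y]\rangle_{\varrho_1}$, so $\Psi'$ is the adjoint of $\Psi$. The map $\Psi'\Psi$ is positive and unital, so it does not increase the operator norm, and its eigenvalues are at most $1$. Therefore
\[
|\tr[W(X\otimes Y)]|\leqslant\|X\|_{\varrho_1}\|Y\|_{\varrho_2}.
\]
For any state $\varrho$, the unit vector $\ket\phi=\sum_k\varrho^{1/2}\ket k\otimes\ket k$ gives
\[
\sum_i|\mu_i|\,\|S_i\|_\varrho^2=\bra\phi\sum_i|\mu_i|\,S_i\otimes S_i^\top\ket\phi\leqslant1 .
\]
Since $S_i^\top=\pm S_i$, the Cauchy--Schwarz inequality yields $\tr[W(I+\sum_i\mu_iS_i\otimes S_i^\top)]\geqslant0$. The Choi matrix is separable.
\end{proof}

In particular, $C^\Gamma\geqslant0$ implies $C\geqslant0$. Thus $\Phi$ is trivial if and only if $C\geqslant0$.

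\begin{example}\label{ex-spin1-eb}
For $j=1$, combining (ii) with the complete positivity criterion of Ref.~\cite{source} shows that $\Phi$ is entanglement breaking if and only if $\mu_1^2+\mu_2^2+\mu_3^2+2|\mu_1\mu_2\mu_3|\leqslant1$.
\end{example}

\begin{example}
The largest eigenvalue of $\sum_iS_i\otimes S_i^\top$ is $(j+1)/j$. By convexity, all maps with $|\lambda_i|\leqslant\frac13$ are entanglement breaking. If $j\geqslant\frac32$ and $\Phi$ is positive, then $\lambda_i^2\leqslant\frac{25}{81}<\frac13$. So $\Phi^2$ is always entanglement breaking, and the conditions of Ref.~\cite{source} on $\Phi\otimes\Phi$ exclude no positive map.
\end{example}

\section{Tensor-stable properties}\label{sec-tensor}

A map is $n$-tensor-stable positive if $\Phi^{\otimes n}$ is positive~\cite{mrw}. It is 2-locally entanglement annihilating if $(\Phi\otimes\Phi)[\varrho]$ is separable for every state $\varrho$~\cite{mz}. The first property implies $m$-tensor-stable positivity for all $m\leqslant n$. Both properties are closed, and both survive mixing $\Phi$ with the completely depolarizing map. They therefore hold on half-lines $\delta\geqslant\delta_n$ and $\delta\geqslant\delta_{\rm EA}$. For lower bounds on these thresholds it is enough to consider $\delta>0$.

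We begin with a sufficient condition. In the expansion of $C^{\otimes n}$, the dangerous terms contain both $A$ and $B$. We control all of them at once by summing over the positions of the rarer factor.

\begin{proposition}\label{p-suff}
Let $nu\leqslant\frac3{10}$ and $\epsilon=\frac{10}3nuv$. If $\pm\epsilon B\leqslant R$, then $\Phi$ is $n$-tensor-stable positive.
\end{proposition}

\begin{proof}
If $v=0$, then $C\geqslant0$. Let $v>0$, so that $0<\epsilon\leqslant v\leqslant u$. Fix $\psi,\varphi\in\mathcal H^{\otimes n}$ and denote mean values in $\psi\otimes\varphi$ by $\langle\cdot\rangle$. For disjoint sets $\mathcal X,\mathcal Y\subset\{1,\ldots,n\}$, let $Z(\mathcal X,\mathcal Y)$ be the mean value of the tensor product with $A$ on the copies in $\mathcal X$, $B$ on those in $\mathcal Y$, and $R$ on the rest. Put $Z_0=Z(\emptyset,\emptyset)$. Then
\begin{equation}\label{expansion}
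\langle C^{\otimes n}\rangle\geqslant Z_0-E,\qquad E=\sum_{\mathcal X\cup\mathcal Y\neq\emptyset}u^{|\mathcal X|}v^{|\mathcal Y|}\,|Z(\mathcal X,\mathcal Y)| .
\end{equation}

Replacing the components of $\psi$ and $\varphi$ by their moduli does not change $Z_0$ and cannot decrease $E$. We may thus assume that the components are nonnegative, and then $Z(\mathcal X,\mathcal Y)\geqslant0$. Mean values in real product vectors are invariant under transposing all the second factors. This transposition exchanges $A$ and $B$, so $Z(\mathcal X,\mathcal Y)=Z(\mathcal Y,\mathcal X)$.

For a fixed $\mathcal X$ with complement $\mathcal X^c$,
\begin{align}
\sum_{\mathcal Y\subset\mathcal X^c}\epsilon^{|\mathcal Y|}Z(\mathcal X,\mathcal Y)
&=\langle A^{\otimes\mathcal X}\otimes(R+\epsilon B)^{\otimes\mathcal X^c}\rangle
\leqslant\langle R^{\otimes\mathcal X}\otimes(R+\epsilon B)^{\otimes\mathcal X^c}\rangle\nonumber\\
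&=\langle R^{\otimes\mathcal X}\otimes(R+\epsilon A)^{\otimes\mathcal X^c}\rangle
\leqslant(1+\epsilon)^nZ_0 .\label{key}
\end{align}
The first inequality uses $R+\epsilon B\geqslant0$ and $A^{\otimes\mathcal X}\leqslant R^{\otimes\mathcal X}$, which follows from $\pm A\leqslant R$. The next step is the partial transposition. The last one uses $0\leqslant R+\epsilon A\leqslant(1+\epsilon)R$.

Since $v\leqslant u$, each term of $E$ with $|\mathcal Y|>|\mathcal X|$ is at most the term with the two sets exchanged. If $|\mathcal Y|\leqslant|\mathcal X|$, then $\mathcal X\ne\emptyset$, and $v/\epsilon\geqslant1$ gives $u^{|\mathcal X|}v^{|\mathcal Y|}\leqslant(uv/\epsilon)^{|\mathcal X|}\epsilon^{|\mathcal Y|}$. By~\eqref{key},
\[
E\leqslant2(1+\epsilon)^n\big[(1+uv/\epsilon)^n-1\big]Z_0\leqslant2e^{0.3}(e^{0.3}-1)Z_0\leqslant0.95\,Z_0,
\]
because $n\epsilon\leqslant nu\leqslant0.3$ and $nuv/\epsilon=0.3$. Hence $C^{\otimes n}$ is block-positive.
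\end{proof}

Necessary conditions come from restricting each spin to two levels. Let $\delta>0$, and let $F:\mathbb C^2\to\mathcal H$ be a real matrix of rank two such that
\begin{equation}\label{two-level}
\widetilde C=(F\otimes F)^\dag C(F\otimes F)=\begin{pmatrix}D_0&0&0&-V\\0&G&-U&0\\0&-U&G&0\\-V&0&0&D_1\end{pmatrix}.
\end{equation}
The diagonal entries are positive. Put $D=\sqrt{D_0D_1}$. We test $\widetilde C$ on Greenberger--Horne--Zeilinger vectors, as was done for qubit maps in Ref.~\cite{fm}.

\begin{proposition}\label{p-test}
If $\Phi$ is $m$-tensor-stable positive, then
\begin{equation}\label{ghz}
(G+D+U-V)^m+(G+D-U+V)^m\geqslant|G-D+U+V|^m+|G-D-U-V|^m .
\end{equation}
For $m=2$ this reads $GD\geqslant UV$. If $\Phi$ is 2-locally entanglement annihilating, then $2GD\geqslant U^2+V^2$.
\end{proposition}

\begin{proof}
Multiplying $F$ on the right by ${\rm diag}(\tau,\tau^{-1})$ with a suitable $\tau>0$ makes $D_0=D_1=D$ and leaves $G,U,V$ unchanged. In terms of Pauli matrices,
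\[
2\widetilde C=(G+D)I-(U-V)\,\sigma_2\otimes\sigma_2-(G-D)\,\sigma_3\otimes\sigma_3-(U+V)\,\sigma_1\otimes\sigma_1 .
\]
Rotate both qubits so that $(\sigma_2,\sigma_3,\sigma_1)$ becomes $(\sigma_3,\sigma_1,\sigma_2)$. The diagonal of $2\widetilde C$ is then $(d_-,d_+,d_+,d_-)$, and its antidiagonal is $(o_-,o_+,o_+,o_-)$, where
\[
d_\pm=G+D\pm(U-V),\qquad o_\pm=-(G-D)\mp(U+V).
\]
The mean value of $(2\widetilde C)^{\otimes m}$ in $(\ket0^{\otimes m}+e^{i\phi}\ket1^{\otimes m})\otimes(\ket0^{\otimes m}+e^{i\phi'}\ket1^{\otimes m})$ is
\[
2\big[d_+^m+d_-^m+o_-^m\cos(\phi+\phi')+o_+^m\cos(\phi-\phi')\big].
\]
Minimizing over the phases gives~\eqref{ghz}.

If $\Phi\otimes\Phi$ annihilates entanglement, then $\Phi\otimes(\top\circ\Phi)$ is positive, so $\widetilde C\otimes\widetilde C^\Gamma$ is block-positive. Partial transposition, performed before the rotation, exchanges $d_+$ and $d_-$ and fixes $o_\pm$. The same vectors now give $2d_+d_-\geqslant o_+^2+o_-^2$, which is the last claim.
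\end{proof}

We use two choices of $F$. The first is $j^{1/4}$ times the embedding onto the levels $\ket0,\ket1$. It gives
\begin{equation}\label{top}
G=1+\delta,\qquad D=\sqrt{\delta(\delta+2-1/j)},\qquad U=u,\qquad V=v ,
\end{equation}
so that $0<G-D\leqslant1$. Let
\[
f(x)=\tfrac12[(1+x)^m+(1-x)^m]\leqslant\cosh mx,\qquad x=\frac{u+v}{G-D},\qquad y=\frac{u-v}{G-D}.
\]
The polynomial $f$ has nonnegative coefficients, so~\eqref{ghz} implies $(G+D)^mf(y)\geqslant(G-D)^mf(x)$. Therefore
\[
\frac{2mD}{G-D}\geqslant m\ln\frac{G+D}{G-D}\geqslant\ln\frac{f(x)}{f(y)}\geqslant\frac{f(x)-f(y)}{f(x)}\geqslant\binom m2\frac{x^2-y^2}{\cosh mx},
\]
and hence $D\geqslant D(G-D)\geqslant(m-1)uv/\cosh mx$.

Suppose that $u\leqslant\frac14$ and $n\geqslant2$, and take $m=\min\{n,\lfloor1/(2u)\rfloor\}\geqslant2$. Then $m(u+v)\leqslant1$ and $m-1\geqslant\frac13\min\{n,1/(2u)\}$. So $n$-tensor-stable positivity implies
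\begin{equation}\label{small-u}
D\geqslant\frac{\min\{1,2nu\}\,v}{6\cosh[1/(G-D)]}\qquad\text{for }u\leqslant\tfrac14 .
\end{equation}

The second choice of $F$ is built from two spin coherent states. It captures the behaviour near the isotropic point $b=c=1$.

\begin{proposition}\label{p-cat}
If $j\geqslant1$, then $\displaystyle\delta_2\geqslant\frac{(b^2-c^2)^2}{40(1-c^4)}$.
\end{proposition}

\begin{proof}
We may assume $c<1$. Identify $\mathcal H$ with the symmetric subspace of $N$ qubits, so that $S_i$ is the average of $\sigma_i$ over the qubits. For $0<\vartheta<\pi/2$ let $\ket\pm=(\cos\frac\vartheta2\ket{\uparrow}\pm\sin\frac\vartheta2\ket{\downarrow})^{\otimes N}$, and let $F$ have the columns $(\ket+\pm\ket-)/\sqrt2$. With $t=\cos\vartheta$, $s=\sin\vartheta$, and $q=t^{N-1}$,
\[
F^\dag F=I+tq\,\sigma_3,\qquad F^\dag S_3F=tI+q\,\sigma_3,\qquad F^\dag S_1F=s\,\sigma_1,\qquad F^\dag S_2F=sq\,\sigma_2 .
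\]
Replace $F$ by $F/\sqrt s$ and put $w=q^2$ and $\kappa=2\delta/N$. The entries of~\eqref{two-level} become
\[
D_{0,1}=1-w+\kappa\frac{(1\pm t^N)^2}{s^2},\qquad G=1+w+\kappa\frac{1-t^{2N}}{s^2},\qquad U=b+cw,\qquad V=b-cw .
\]
Since $N\geqslant2$, the number $w$ takes every value in $(0,1)$. Bernoulli's inequality gives $1-t^{2N}\leqslant Ns^2$ and $1-w\leqslant(N-1)s^2$. Hence
\[
G\leqslant1+2\delta+w\leqslant2(1+\delta),\qquad D^2\leqslant(1-w)^2+8\delta+4\delta^2\leqslant(1+2\delta-w)^2+8\delta .
\]

Put $p=1-w^2$, $h=b^2-c^2$, and $\xi=4\delta(1+\delta)$. If $\Phi$ is 2-tensor-stable positive, then $UV\leqslant GD$, and so
\[
(h+c^2p)^2\leqslant(p+\xi)^2+8\xi(1+\delta).
\]
By continuity this holds for all $p\in[0,1]$. Choose $p=hc^2/(1-c^4)$, which is at most $\frac12$ because $h\leqslant1-c^2$. We obtain
\[
\frac{h^2}{1-c^4}\leqslant\xi(9+8\delta+\xi)=4\delta(1+\delta)(3+2\delta)^2 .
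\]
If $\delta\leqslant\frac1{40}$, the right-hand side is at most $40\delta$. If $\delta>\frac1{40}$, the left-hand side is at most $1<40\delta$.
\end{proof}

We can now prove the first part of the main result.

\begin{proposition}\label{p-main}
For all $j\geqslant1$ and $n\geqslant2$, the map $\Phi$ is $n$-tensor-stable positive if $\delta\geqslant3\theta_n$, and it is not if $\delta<\theta_n/500$.
\end{proposition}

\begin{proof}
In terms of $u$ and $v$, we have $\theta_n=\min\{1,2nu\}^2\,2v^2/(1-u)$. If $v=0$, the map is trivial. Let $v>0$.

If $nu\leqslant\frac3{10}$, apply Proposition~\ref{p-ineq} with $g=\epsilon$ and then Proposition~\ref{p-suff}. This gives $\delta_n\leqslant2\epsilon^2=\frac{200}9n^2u^2v^2\leqslant\frac{25}9\theta_n$. If $nu>\frac3{10}$, Proposition~\ref{p-cp} gives $\delta_n\leqslant2v^2/(1-u)\leqslant\frac{25}9\theta_n$.

For the lower bound, first let $u\geqslant\frac14$. Since $c\leqslant u$ and $1-c\leqslant2-b-c$, Proposition~\ref{p-cat} yields
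\[
\delta_n\geqslant\delta_2\geqslant\frac{(b-c)^2}{2-b-c}\cdot\frac{u^2}{10(1+u)(1+u^2)}\geqslant\frac{2}{425}\,\theta_n .
\]
In the last step we used that the second factor increases on $[0,1]$.

Now let $u\leqslant\frac14$, so that $\theta_n\leqslant\frac83\min\{1,2nu\}^2v^2\leqslant\frac16$. Suppose that $\Phi$ is $n$-tensor-stable positive with $0<\delta<\theta_n/500$. Then $\delta<1/3000$, and~\eqref{top} gives $D^2\leqslant2.001\,\delta$ and $G-D\geqslant0.974$. The hyperbolic cosine in~\eqref{small-u} is thus below $1.6$. Consequently $\delta\geqslant\min\{1,2nu\}^2v^2/185\geqslant\theta_n/494$, a contradiction.
\end{proof}

Two consequences follow for $j\geqslant1$.

First, if $n(b+c)\geqslant1$, then every $n$-tensor-stable positive map becomes trivial when $\delta$ is multiplied by $500$. This follows from Propositions~\ref{p-main} and~\ref{p-cp}.

Second, if $b>c$ and $n(b+c)\leqslant\frac15$, then nontrivial $n$-tensor-stable positive maps exist. Indeed, $C\geqslant0$ requires $D\geqslant V$ in~\eqref{top}, hence $\delta(\delta+2)\geqslant v^2$ and $\delta\geqslant(b-c)^2/9>3\theta_n$.

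\begin{example}
For $j=\frac12$ and all $n\geqslant2$,
\begin{equation}\label{qubit}
\frac1{20}\min\{1,n(b+c)\}\,(b-c)\leqslant\delta_n\leqslant\frac56\min\{1,n(b+c)\}\,(b-c).
\end{equation}
Indeed, Example~\ref{ex-qubit-cp} gives $\delta_n\leqslant v$, and together with Proposition~\ref{p-suff} it gives $\delta_n\leqslant\frac{10}3nuv$ for $nu\leqslant\frac3{10}$. For the lower bound, note that $D=\delta$ and $G-D=1$ in~\eqref{top}. If $u\leqslant\frac14$, use~\eqref{small-u}. If $u\geqslant\frac14$, then $GD\geqslant UV$ gives $\delta(1+\delta)\geqslant v/4$, so $\delta\geqslant v/5$.

The threshold thus grows linearly with $n$ for qubits and quadratically for all higher spins. The difference comes from the term $2-1/j$ in~\eqref{top}, which vanishes only at $j=\frac12$.
\end{example}

We turn to entanglement annihilation. The qubit criterion extends to every spin as a sufficient condition, provided that one squares the parameters $\mu_i$ in place of the $\lambda_i$. The proof uses the Lorentz normal form~\cite{verstraete}. Its last step is a version of the known criterion for a pair of unital qubit maps~\cite{frz,ffk}; see Ref.~\cite{lapiana} for related results on Lorentz cones.

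\begin{proposition}\label{p-squares}
If $\sum_i\mu_i^2\,S_i\otimes S_i^\top\leqslant I$, then $\Phi$ is 2-locally entanglement annihilating.
\end{proposition}

\begin{proof}
By Proposition~\ref{p-eb}, the map with parameters $\mu_i^2$ is entanglement breaking, for any choice of their signs. Thus $|\mu_i|\leqslant1$, and
\begin{equation}\label{sep}
I-\sum_i\mu_i^2\,S_i\otimes S_i=\sum_kX_k\otimes Y_k,\qquad X_k,Y_k\geqslant0 .
\end{equation}
Let $\varrho$ be a state of two spins and let $W$ be block-positive. Put $S_0=I$ and $\mu_0=1$, and define real $4\times4$ matrices
\[
P_{\alpha\beta}=\mu_\alpha\tr[\varrho\,S_\alpha\otimes S_\beta],\qquad Q_{\beta\alpha}=\mu_\beta\tr[W\,S_\alpha\otimes S_\beta].
\]
Then $(2j+1)^2\,\tr\big[W(\Phi\otimes\Phi)[\varrho]\big]=\tr[PQ]$, and we must show that this number is nonnegative.

Let $\eta={\rm diag}(1,-1,-1,-1)$, and let $\mathcal L=\{x:x_0\geqslant|{\bf x}|\}$ be the self-dual Lorentz cone. By~\eqref{lorentz}, $x^\top Py\geqslant0$ for $x,y\in\mathcal L$. By continuity we may add a small positive multiple of $I$ to $\varrho$ and to $W$. Then $x^\top Py\geqslant\varepsilon x_0y_0$ on $\mathcal L\times\mathcal L$ for some $\varepsilon>0$.

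The function $x^\top Py$ therefore attains its minimum over $x,y\in\mathcal L$ with $x^\top\eta x=y^\top\eta y=1$. Choose boosts $L,L'$ that carry $(1,0,0,0)$ to the two minimizers. Stationarity gives
\[
L^\top PL'=r\,(1\oplus P_0)
\]
with $r>0$ and a $3\times3$ matrix $P_0$.

By~\eqref{sep}, $P^\top\eta P=\sum_kx^{(k)}y^{(k)\top}$, where $x^{(k)}_\beta=\tr[\varrho\,X_k\otimes S_\beta]$ and $y^{(k)}_\beta=\tr[\varrho\,Y_k\otimes S_\beta]$. These vectors lie in $\mathcal L$. Hence
\[
r^2\big(1-\tr[P_0^\top P_0]\big)=\tr[L'^\top P^\top\eta PL']=\sum_k(L'^\top x^{(k)})\cdot(L'^\top y^{(k)})\geqslant0 .
\]
Only the block-positivity of $\varrho$ has been used. The same argument, applied to the second factor of $W$, brings $Q$ to a form $1\oplus Q_0$ with $\tr[Q_0^\top Q_0]\leqslant1$.

Up to a positive factor, $\tr[PQ]$ equals $\tr[(1\oplus P_0)L_1(1\oplus Q_0)L_2]$ with orthochronous Lorentz matrices $L_1,L_2$. Each $L_i$ is a boost along the first axis, multiplied on both sides by spatial orthogonal matrices. Absorb these into $P_0$ and $Q_0$, which does not change their Hilbert--Schmidt norms. After rescaling,
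\[
L_i=\begin{pmatrix}1&\zeta_i\\ \zeta_i&1\end{pmatrix}\oplus\begin{pmatrix}t_i&0\\0&t_i\end{pmatrix},\qquad t_i=\sqrt{1-\zeta_i^2}.
\]
Let $p=(P_0)_{11}$, $q=(Q_0)_{11}$, and $t=\max\{t_1,t_2\}$. The trace is $1+pq+\zeta_1\zeta_2(p+q)$ plus the terms $(P_0)_{kl}(Q_0)_{lk}$ with $(k,l)\ne(1,1)$, each with a weight between $0$ and $t$. It is therefore at least
\[
1+pq-\sqrt{1-t^2}\,|p+q|-t\sqrt{(1-p^2)(1-q^2)} .
\]
This is nonnegative by the Cauchy--Schwarz inequality, since $(p+q)^2+(1-p^2)(1-q^2)=(1+pq)^2$.
\end{proof}

This condition is also necessary up to a constant, which is the second part of the main result.

\begin{proposition}\label{p-ea}
For all $j\geqslant1$, the map $\Phi$ is 2-locally entanglement annihilating if $\delta\geqslant(b^2+c^2)^2/2$, and it is not if $\delta<(b^2+c^2)^2/41$.
\end{proposition}

\begin{proof}
The map with parameters $\mu_i^2$ has anisotropy $(b^2,c^2)$ and noise $j(a^{-2}-1)\geqslant2\delta$. By Propositions~\ref{p-cp} and~\ref{p-eb}, it is entanglement breaking if $2\delta\geqslant(b^2+c^2)^2$. Proposition~\ref{p-squares} then gives the first claim.

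Conversely, suppose that $\Phi\otimes\Phi$ annihilates entanglement. Proposition~\ref{p-test} and~\eqref{top} give
\[
(b^2+c^2)^2=4(u^2+v^2)^2\leqslant16\,\delta(2+\delta)(1+\delta)^2 .
\]
If $0<\delta<(b^2+c^2)^2/41$, then $\delta<0.1$. The right-hand side is then less than $41\delta$, a contradiction.
\end{proof}

\begin{example}
On the boundary $\delta=0$ of the cube of positive maps, the bounds are exact for every $j\geqslant1$. There $\Phi$ is 2-tensor-stable positive if and only if $b=c$, in which case it is trivial. It is 2-locally entanglement annihilating if and only if $b=c=0$, in which case it is entanglement breaking.
\end{example}

\begin{example}
Let $j=1$. By Example~\ref{ex-spin1-eb}, Proposition~\ref{p-squares} applies whenever $\mu_1^4+\mu_2^4+\mu_3^4+2\mu_1^2\mu_2^2\mu_3^2\leqslant1$.

Take $\lambda_1=\lambda_3=\lambda\geqslant0$ and $\lambda_2=0$. The map is positive for $\lambda\leqslant\frac23$ and trivial for $\lambda\leqslant\frac{\sqrt2}3\approx0.47$. It is 2-locally entanglement annihilating, and so 2-tensor-stable positive, for $\lambda\leqslant\frac23\,2^{-1/4}\approx0.56$. The condition $GD\geqslant UV$ with~\eqref{top} reads $\delta(1+\delta)^3\geqslant\frac1{16}$ and fails for $0.64\leqslant\lambda\leqslant\frac23$. In that range $\Phi\otimes\Phi$ is not positive, although $\Phi$ is positive and $\Phi^2$ is entanglement breaking.
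\end{example}

\section{Conclusions}\label{sec-concl}

For spin polarization-scaling maps of any spin, positivity and entanglement breaking are described by exact criteria. The thresholds of $n$-tensor-stable positivity and 2-local entanglement annihilation are determined up to absolute constants by~\eqref{main}, \eqref{main-ea}, and~\eqref{qubit}. The bounds are uniform in the spin, the anisotropy, and the number of copies. They also separate qubits from higher spins: the required noise grows as $n$ in the first case and as $n^2$ in the second, and it saturates at $n$ of order $1/(b+c)$.

We have not found the exact values of $\delta_n$ and $\delta_{\rm EA}$, and the numerical constants are not optimized. Our results also do not decide whether a nontrivial map can have all its tensor powers positive. They show that within this family any such map lies within a constant factor, in $\delta$, of the trivial ones.

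\end{document}
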